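\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lcal}{\mathcal{L}^n_\infty}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\Pk}{\operatorname{Pk}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}{{\sc Corollary}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\begin{document}
\title[Distribution of the supremum of random holomorphic fields]
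{The distribution of the supremum of $L^2$ normalized random holomorphic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the law of the sup norm of an $L^2$ normalized random holomorphic
section of degree $n$ on an $m$-dimensional K\"ahler manifold, from its smallest
values to its largest. For every $t$ above a fixed constant, the logarithm of the
probability that $|s|^2\le t$ everywhere is minus the expected Euler characteristic
of $\{|s|^2>t\}$, with relative error $e^{-(1/2-\ep)t}$ uniformly in $n$. The
exponent $1/2$ is optimal. This gives the mean and the median to within
$n^{-m/2+o(1)}$, in terms of Chern numbers, the Calabi functional and higher
coefficients. At bounded levels we prove a large deviation law of speed $n^m$
whose rate depends only on the dimension.
\end{abstract}
\maketitle

This article concerns the law of the functional
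$$\lcal(s)=\|s\|_\infty=\sup_{z\in M}|s(z)|_{h^n}$$
on the sphere $SH^0(M,L^n)=\{s\in H^0(M,L^n):\int_M|s|^2_{h^n}dV=1\}$, equipped with
its uniform probability measure $\nu_n$. Here $(L,h)$ is a positive Hermitian line
bundle over a compact connected complex manifold of dimension $m\ge1$, its
curvature form is $\omega\in c_1(L)$, and $dV=\omega^m/c_1(L)^m$ has mass one. We
write $d=d_n=\dim H^0(M,L^n)$, and $\E_{\nu_n}$, $\mcal_{\nu_n}$ for the mean and
the median. Feng and Zelditch \cite{FZ} proved that the mean and the median of
$\lcal$ both equal $\sqrt{m\log n}+o(\sqrt{\log n})$.

Our first result reduces the error to a negative power of $n$. Let $\rho$ be the
scalar curvature (normalized in \S\ref{GEOM}), let $\bar\rho$ be its average, and
put $\Cal(h)=\int_M(\rho-\bar\rho)^2dV$. Let
$p_k(t)=\sum_{j=0}^k(-1)^{k-j}\binom kj t^j/j!$, which is the $k$th Laguerre
polynomial up to sign. In Lemma \ref{EXP} we obtain from the Bergman kernel expansion
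polynomials $P_j$, independent of $n$ and of degree at most $m+j$, beginning with
\begin{equation}\label{PJ}
\begin{gathered}
P_0=c_1(L)^m\,p_m,\qquad P_1=c_1(L)^{m-1}c_1(M)\,p_{m-1},\\
P_2(t)=\frac{c_1(L)^m}{8\,m!}\Cal(h)\,t^{m+2}+\text{terms of lower degree}.
\end{gathered}
\end{equation}
Put
$$\lambda_n(t)=e^{-t}\sum_{j=0}^m n^{m-j}P_j(t),\qquad a_n=\tfrac12\sqrt{m\log n}.$$
On a curve of genus $g$, for instance, $\lambda_n(t)=e^{-t}(n(t-1)\deg L+2-2g)$.

\begin{maintheo}\label{MAIN}
For large $n$ the equation $\lambda_n(t)=\log2$ has a unique root $t_n$ in
$[a_n^2,16a_n^2]$, and for every $\ep>0$,
\begin{align*}
\mcal_{\nu_n}(\lcal)&=\sqrt{t_n}+O(n^{-m/2+\ep}),\\
\E_{\nu_n}\lcal&=a_n+\int_{a_n}^{4a_n}\big(1-e^{-\lambda_n(u^2)}\big)\,du\;-\;n^{-m/2+o(1)}.
\end{align*}
\end{maintheo}

The second formula gives both the sign and the exact exponent of the remainder.
Theorem \ref{MAIN} comes from a formula for the whole distribution function. Define
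$$F_\nu(t)=\nu_n\{\|s\|_\infty^2\le t\},\qquad
\Lambda_\nu(t)=\E_{\nu_n}\,\chi\{z\in M:|s(z)|^2_{h^n}>t\},$$
where $\chi$ is the Euler characteristic. Define $F_\gamma,\Lambda_\gamma$ in the
same way for the normalized Gaussian measure $\gamma_n$ of \S\ref{GAUSS}. Both
$\Lambda_\nu$ and $\Lambda_\gamma$ are given by explicit integrals over $M$
(Lemma \ref{EXP}).

\begin{maintheo}\label{LAW}
For every $\ep>0$ there are constants $n_0,t_0$ such that, for all $n\ge n_0$ and
all $t\ge t_0$,
\begin{gather}
|\log F_\nu(t)+\Lambda_\nu(t)|\le e^{-(\frac12-\ep)t}\Lambda_\nu(t),\label{LAWS}\\
e^{-(\frac12+\ep)t}\Lambda_\gamma(t)\le\log F_\gamma(t)+\Lambda_\gamma(t)
\le e^{-(\frac12-\ep)t}\Lambda_\gamma(t).\label{LAWG}
\end{gather}
For no $(M,L,h)$ can the number $\frac12$ in \eqref{LAWS} be increased.
\end{maintheo}

No relation between $t$ and $n$ is assumed. The theorem therefore covers the
typical values and both tails, including probabilities as small as $e^{-cn^m}$. In
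particular it replaces the concentration bound of \cite[Corollary 1]{FZ} by
asymptotic equalities.

\begin{maincor}\label{GUMBEL}
For each fixed $\theta>0$,
$$-\log F_\nu(\theta\log d)=(1+o(1))\,(\theta\log d)^m\,d^{1-\theta}.$$
Under $\nu_n$, the variable $(\lcal)^2-\log d-m\log\log d$ converges, in law and
with all moments, to the Gumbel law $\exp(-e^{-x})$. Moreover
$\operatorname{Var}_{\nu_n}\lcal=(1+o(1))\,\pi^2/(24m\log n)$.
\end{maincor}

\begin{maincor}\label{CALABI}
Let $m\ge5$ and let $h,h'$ be positive metrics on $L$. The mean of $\lcal$ for $h$
minus its mean for $h'$ equals
$$\frac{(m\log n)^{3/2}}{16\,n^2}\big(\Cal(h)-\Cal(h')+o(1)\big),$$
and the same holds for the medians.
\end{maincor}

The last theorem treats bounded levels, including those below $t_0$.

\begin{maintheo}\label{LDP}
There are a constant $\tau_m\in[1,\infty)$ and a continuous nonincreasing function
$I_m:(\tau_m,\infty)\to(0,\infty)$, depending only on $m$, such that for every
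$(M,L,h)$ of dimension $m$,
$$\lim_{n\to\infty}\ \min_{SH^0(M,L^n)}(\lcal)^2=\tau_m,\qquad
\lim_{n\to\infty}\frac1{d_n}\log F_\nu(t)=-I_m(t)\quad(t>\tau_m).$$
As $t\to\infty$ we have $I_m(t)=m!\,p_m(t)e^{-t}\big(1+O(e^{-(1/2-\ep)t})\big)$.
\end{maintheo}

We do not have closed formulas for $\tau_m$ and $I_m$. We also do not decide
whether Corollary \ref{CALABI} holds for $m\le4$, where the remainder in Theorem
\ref{MAIN} is too large to detect the Calabi term.

\subsection{Sketch of the proof}
We work first with $\gamma_n$. Call $z$ a peak of $s$ if it maximizes $|s|$ within
distance $n^{-1/2}$. The Kac--Rice formula expresses $F_\gamma'(t)$ through the
probability that a peak of height $\sqrt t$ is the global maximum. The main step
(\S\ref{PEAKS}) is to show that this probability is $F_\gamma(t)$ up to a small
\emph{relative} error, even when $F_\gamma(t)$ is exponentially small in $d$. Near
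the peak we use the Gaussian correlation inequality. Far from it we shrink the
section slightly with a Toeplitz operator, at a cost which does not depend on $n$.
It follows that $-\log F_\gamma$ is close to the expected number of peaks.

In \S\ref{UPLOW} we compare the number of peaks with the Euler characteristic. The
cheapest way to make them differ is for $s$ to resemble a multiple of
$1+\zeta_1^2/2$ in scaled coordinates. This polynomial has squared Fock norm
$1+\frac12$, which explains the exponent $\frac12$. In \S\ref{SHARP} we pass to
$\nu_n$. Theorem \ref{LDP} is proved in \S\ref{BOUNDED}, by comparing the fields on
two different manifolds with the same family of independent blocks.

\subsection{Prior results}
The bound $O(\sqrt{\log n})$ for the median is due to Shiffman and Zelditch
\cite{SZ}, and the leading term to \cite{FZ}. More recently, Huang, Lester, Wigman
and Yesha \cite{HLWY} studied the sup norm of random cusp forms. Dartois and McKenna
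\cite{DM} proved upper bounds for random symmetric tensors, which correspond to
$M=\mathbb{CP}^m$, allowing non-Gaussian coefficients. Deviations of
$\log\|s\|_\infty$ of order $n$ for Gaussian sections are estimated in \cite{SZZ}.

Sun \cite{Su} used the tube formula to express the tail of
$\sup|s|^2/\Pi_n(z,z)$, with $\Pi_n$ the Bergman kernel, as an expected Euler
characteristic, and computed it by Chern classes. His result concerns levels
$t\ge(1-c)d$. The Kac--Rice formula for critical points of sections goes back to
Douglas, Shiffman and Zelditch \cite{DSZ}, who found the Calabi functional in the
expected number of critical points. Critical values are treated in \cite{FZ2}.

For a fixed Gaussian field, the exponential accuracy of the Euler characteristic
approximation to the upper tail is a theorem of Taylor, Takemura and Adler
\cite{TTA}. The quotient process in Lemma \ref{FAR} is borrowed from their work, and
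the formula for the density of the maximum is of the kind developed in \cite{AW}.
Gumbel and Poisson limits for stationary fields are classical \cite{Pi}. Beliaev and
Hegde \cite{BH} coupled the planar Bargmann--Fock field with its Palm version, and
showed that the number of maxima above $u$ is Poisson up to $O(e^{-\beta u^2})$ in
total variation, for some $\beta>0$. We also couple the field with a conditioned
one, but an additive error of that size would not give the lower tail in Theorem
\ref{LAW}. The exponents of ball probabilities of stationary processes are studied
with correlation inequalities in \cite{FFM}. The superadditivity argument in
\S\ref{BOUNDED} follows the usual pattern for thermodynamic limits \cite{Ru}.

\section{Background}

Constants $c,C>0$ may depend on $(M,L,h)$ and on auxiliary parameters such as $\ep$,
but not on $n$, on the level, or on points of $M$. We always take $n$ large. We
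write $|s|$ for $|s|_{h^n}$ and $\hcal$ for $H^0(M,L^n)$.

\subsection{K\"ahler geometry}\label{GEOM}
In a local frame $e$ with $|e|_h^2=e^{-\phi}$ we have
$\omega=\frac i{2\pi}\partial\bar\partial\phi$. At each $z\in M$ there are a frame
and coordinates, with bounds uniform in $z$, in which
$$\phi(w)=|w|^2-\tfrac14\sum R_{i\bar jk\bar l}\,w_i\bar w_jw_k\bar w_l+O(|w|^5).$$
We put $\rho(z)=\sum R_{i\bar ik\bar k}$, so that
$\bar\rho\,c_1(L)^m=m\,c_1(L)^{m-1}c_1(M)$. We call $\zeta=\sqrt n\,w$, or any
unitary rotation of it, a \emph{normal chart} at $z$. A section
$s=f(\zeta)e^{\otimes n}$ has $|s|=|f|e^{-\varphi_n/2}$, where
$\varphi_n(\zeta)=n\phi(\zeta/\sqrt n)\to|\zeta|^2$ smoothly on compact sets.

Let $r(z,w)$ be the distance for the scaled metric, which is $|d\zeta|^2$ at the
center of a normal chart, and let $B(z,\ell)$ be its closed balls. Put
$\mu=d\cdot dV$ and $D=n^mc_1(L)^m/m!$. Then $d/D\to1$, and $\mu$ tends to
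$\pi^{-m}d\zeta$ in normal charts. Unit balls have $\mu$-measure comparable to $1$.
A ball of radius $\ell\ge1$ is covered by $C\ell^{2m}$ of them, and $M$ by $Cd$ of
them. By the mean value inequality and Cauchy's estimates, for $s\in\hcal$,
\begin{equation}\label{MV}
\sup_{B(w,1)}|s|\le C\int_{B(w,2)}|s|\,d\mu,\qquad
|s|\text{ is $C\|s\|_\infty$-Lipschitz}.
\end{equation}

\subsection{The Gaussian measure and its comparison with $\nu_n$}\label{GAUSS}
From now on $\|s\|$ and $\|s\|_1$ are the norms of $L^2(\mu)$ and $L^1(\mu)$. Thus
$SH^0(M,L^n)=\{\|s\|^2=d\}$. The \emph{standard Gaussian measure} on a subspace of
$\hcal$ has density proportional to $e^{-\|s\|^2}$. On $\hcal$ itself it is the
normalized Gaussian measure $\gamma_n$ of \cite{FZ}.

Under $\gamma_n$ we have $s=\sqrt\varrho\,\hat s$, where $\hat s$ has law $\nu_n$,
and $\varrho$ is independent of $\hat s$ and distributed as the average of $d$
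independent standard exponential variables. So if $g(t)$ is the $\nu_n$-expectation
of a function of $s/\sqrt t$, its $\gamma_n$-expectation is
$\tilde g(t)=\E g(t/\varrho)$. If $g$ is nondecreasing with values in $[0,A]$,
Chernoff's bound for $\varrho$ gives
\begin{equation}\label{TRANSFER}
\tilde g(t(1-\delta))-Ae^{-d\delta^2/4}\le g(t)\le\tilde g(t(1+\delta))+Ae^{-d\delta^2/4}
\qquad(0<\delta<1).
\end{equation}
For nonincreasing $g$ the same holds with $1-\delta$ and $1+\delta$ interchanged.

\subsection{The covariance kernel}
Let $\Pi$ be the orthogonal projection onto $\hcal$ and $K(z,w)$ its kernel with
respect to $\mu$. This is the covariance kernel of $\gamma_n$. Put $b(z)=K(z,z)$.
We use the following known facts.

\begin{theo}\label{BERG}
\begin{enumerate}
\item[a)] \cite{Ze,Lu} There is a complete asymptotic expansion
$b\sim1+b_1n^{-1}+b_2n^{-2}+\cdots$ in $C^\infty(M)$, with $b_1=(\rho-\bar\rho)/2$.
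\item[b)] \cite{SZ2} In normal charts,
$\E_{\gamma_n}f(\zeta)\overline{f(\xi)}\to e^{\zeta\cdot\bar\xi}$, uniformly on
compact sets and uniformly in the center.
\item[c)] \cite{MM} On all of $M\times M$, $|K(z,w)|\le Ce^{-c\,r(z,w)}$.
\end{enumerate}
\end{theo}

The limit in b) is the reproducing kernel of the Fock space, in which the monomials
$\zeta^\alpha$ are orthogonal with squared norms $\alpha!$. Fix a normal chart at
$z$. By b), the covariance of the $k$-jet of $f$ at $0$ has a nondegenerate limit.
The section of least norm with a prescribed $k$-jet is a linear combination of
derivatives of $K(\cdot,z)$. Hence it converges locally uniformly to the
corresponding Taylor polynomial, and its norm tends to the Fock norm of that
polynomial. By c) and Cauchy's estimates it is $O(e^{-c\,r(z,\cdot)})$.

Let $V_z\subset\hcal$ be the space of sections with vanishing $1$-jet at $z$, and
$\Pi'$ the projection onto it. By the preceding remarks and the triangle inequality,
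the kernel of $\Pi'$ also satisfies c). Let $Q$ be the section of least norm with
$f(0)=1$ and $\partial f(0)=0$, and let $X$ be standard Gaussian in $V_z$.
Conditioned on $f(0)=u$ and $\partial f(0)=0$, the measure $\gamma_n$ is the law of
$uQ+X$. With $x=|\zeta|^2$ we have, uniformly on bounded sets,
\begin{equation}\label{LOCAL}
\E|X|^2\to1-(1+x)e^{-x},\qquad \frac{1-|Q|}{1-e^{-x/2}}\to1 .
\end{equation}
The second limit is uniform near $\zeta=0$ because $1-|Q|$ vanishes there together
with its gradient and converges in $C^2$. Comparison of Taylor coefficients gives
\begin{equation}\label{ELEM}
e^x-1-x<2(e^{x/2}-1)^2\qquad(x>0).
\end{equation}

\subsection{Gaussian inequalities}
All our Gaussian vectors are centered and invariant under multiplication by
$e^{i\theta}$. Royen's correlation inequality \cite{Ro} says that symmetric convex
events $\kcal,\ccal$ for such a vector satisfy
\begin{equation}\label{ROYEN}
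\PP(\kcal\setminus\ccal)\le\PP(\kcal)\,\PP(\ccal^c).
\end{equation}
The other facts that we need can be found in \cite{Bo}. Gaussian measures are
log-concave, and translating a symmetric convex set does not increase its measure
(Anderson's inequality). If $p$ is a supremum of moduli of complex linear
functionals of variance at most $v^2$, then $\PP(p>\E p+vx)\le e^{-x^2}$ (the
Borell--TIS inequality). With \eqref{MV}, this shows that a Gaussian vector $Z$ in
$\hcal$ with $\E|Z|^2\le v^2$ on $B(w,2)$ satisfies
\begin{equation}\label{TAIL}
\PP\Big(\sup_{B(w,1)}|Z|>v(C+x)\Big)\le e^{-x^2}.
\end{equation}
Finally, for a standard Gaussian measure $\gamma$ and a symmetric set $U$ with
$\gamma(U)\ge\frac12$, the isoperimetric inequality and the Cameron--Martin formula
give
\begin{equation}\label{ISO}
\gamma\big(U+\{\|g\|\le x\}\big)\ge1-e^{-x^2},\qquad
\gamma(U+g)\ge\tfrac12e^{-\|g\|^2}.
\end{equation}

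\section{The expected Euler characteristic}

A \emph{critical point} of $s$ is a zero of $\nabla s$, where $\nabla$ is the Chern
connection. In a normal chart at $z$ the condition is $\partial f(0)=0$. Put
$$H=(\partial_j\partial_kf(0)),\qquad\Delta(s)=\det(|f(0)|^2-HH^*).$$
At a critical point the real Jacobian of $\nabla s$ has modulus $|\Delta|$. If
$f(0)\neq0$, the quadratic part of $-\log|s|^2$ has eigenvalues $1\pm h_j/|f(0)|$,
where the $h_j$ are the singular values of $H$. We say that a critical point is
\emph{above $t$} if $|s(z)|^2>t$, and call $\operatorname{sgn}\Delta$ its
\emph{sign}. By Sard's theorem all critical points are almost surely nondegenerate.
By Morse theory, $\chi\{|s|^2>t\}$ is then the sum of the signs of the critical
points above $t$.

On any fixed nonempty closed set, $|s|$ almost surely has a unique maximizer.
Indeed, the maximum is a convex function of $s$, hence differentiable almost
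everywhere, while distinct maximizers give distinct subgradients because $L^n$ is
very ample.

Let $\Sigma$ be the covariance matrix of $(f(0),\partial f(0))$, and put
$$\sigma(z)=1/(\Sigma^{-1})_{00},\qquad q(z,t)=D\,(\det\Sigma)^{-1}e^{-t/\sigma(z)}.$$
Let $W(z,s)\ge0$ be measurable and invariant under $s\mapsto e^{i\theta}s$. The
Kac--Rice formula (see \cite{AW,DSZ}; in finite dimensions it is the area formula
for the projection of $\{(z,s):\nabla s(z)=0\}$ to $\hcal$) reads
\begin{equation}\label{KR}
\E_{\gamma_n}\sum_{\nabla s(z)=0}W(z,s)=\int_0^\infty\!\!\int_Mq(z,t)\,
\E\big[|\Delta(\sqrt tQ+X)|\,W(z,\sqrt tQ+X)\big]\,dV\,dt .
\end{equation}
Here $\Sigma\to I$ uniformly, and each $L^p$ norm, $p<\infty$, of the random
variable $\Delta(\sqrt tQ+X)$ is $O((1+t)^m)$.

\begin{lem}\label{EXP}
There are uniformly bounded functions $\alpha_k$ on $M$, with $\alpha_m\to1$
uniformly, such that, with $x=t/\sigma(z)$,
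\begin{align}
\Lambda_\gamma(t)&=D\int_M\sum_{k=0}^m\alpha_k\,x^ke^{-x}\,dV,\label{LG}\\
\Lambda_\nu(t)&=D\int_M\sum_{k=0}^m\alpha_k\,k!\binom{d-1}k
\Big(\frac xd\Big)^k\Big(1-\frac xd\Big)_+^{d-1-k}dV.\label{LS}
\end{align}
There are polynomials $P_j$ of degree at most $m+j$, satisfying \eqref{PJ}, such
that for each $k$, uniformly in $1\le t\le n$,
\begin{equation}\label{LEXP}
\Lambda_\gamma(t)=e^{-t}\Big(\sum_{j<k}n^{m-j}P_j(t)+O(n^{m-k}t^{m+k})\Big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{KR}, $-\Lambda_\gamma'(t)=\int_Mq(z,t)\,\E\Delta(\sqrt tQ+X)\,dV$. Since $X$
is symmetric, the expectation is a polynomial in $t$ of degree $m$. Its leading
coefficient tends to $1$, because the matrix $H$ of $Q$ tends to $0$. Integration
gives \eqref{LG}.

From $\Lambda_\gamma(t)=\E\Lambda_\nu(t/\varrho)$ we get
$\int t^{j-1}\Lambda_\gamma\,dt=\E\varrho^j\int t^{j-1}\Lambda_\nu\,dt$ for $j\ge1$,
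where $\E\varrho^j=d^{-j}\Gamma(d+j)/\Gamma(d)$. By the beta integral, the two sides
of \eqref{LS} therefore have the same moments. Both are bounded, right continuous
and compactly supported, so they are equal.

The covariances of the $2$-jet of $f$ are the numbers
$\partial^\alpha\bar\partial^\beta(be^{\varphi_n})(0)$ with $|\alpha|,|\beta|\le2$. By
Theorem \ref{BERG} a) they have complete expansions, in integer powers of $n^{-1}$
when $|\alpha|+|\beta|$ is even and in half-odd powers otherwise. The quantities
$\sigma$ and $\alpha_k$ are rational functions of these covariances, regular at the
limit. They do not change if $\partial f(0)$ is replaced by $-\partial f(0)$, so
their expansions contain only integer powers. Expanding $e^{t(1-1/\sigma)}$ in
\eqref{LG} gives \eqref{LEXP}.

It remains to check \eqref{PJ}. Up to $O(n^{-3/2})$, the covariance of
$(f(0),\partial f(0),H)$ is block diagonal, with blocks $b$, $bI$ and
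$$\E H_{ik}\bar H_{jl}=b\,(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}-n^{-1}R_{i\bar jk\bar l}).$$
In the limit $H$ has density proportional to $e^{-\operatorname{tr}HH^*/2}$ on complex
symmetric matrices. The eigenvalues $y_i>0$ of $HH^*$ then have density proportional
to $\prod_{i<j}|y_i-y_j|\,e^{-\sum y_i/2}$ \cite[Chapter III]{Hua}. This is also the
eigenvalue density of $GG^T$, for a real standard Gaussian $m\times(m+1)$ matrix $G$.
The Cauchy--Binet formula therefore gives
$$\E\det(t-HH^*)=\sum_k(-1)^ke_{m,k}t^{m-k}=-e^t\big(m!\,p_m(t)e^{-t}\big)',
\qquad e_{m,k}=k!\binom mk\binom{m+1}k ,$$
which determines $P_0$.

At order $n^{-1}$ there is a term proportional to $b_1$, whose integral is zero, and
a unitarily invariant linear function of $R$. To compute the latter we may replace
$R$ by its unitary average
$\frac{\rho}{m(m+1)}(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})$. This multiplies
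$e_{m,k}$ by $(1-\frac\rho{m(m+1)n})^k$. Since $ke_{m,k}=m(m+1)e_{m-1,k-1}$, the
contribution to $\Lambda_\gamma$ is $Dn^{-1}\bar\rho\,(m-1)!\,p_{m-1}(t)e^{-t}$, which
determines $P_1$.

Finally $\sigma=1+b_1/n+O(n^{-2})$. The monomial $n^{-2}t^{m+2}$ arises only from the
quadratic term of $e^{t(1-1/\sigma)}$, with coefficient $\frac12D\int b_1^2\,dV$. This
gives the leading term of $P_2$.
\end{proof}

We record some consequences, valid for each $\ep>0$ once $n$ and $t$ exceed suitable
constants:
\begin{gather}
de^{-(1+\ep)t}\le\Lambda_\gamma(t)\le de^{-(1-\ep)t},\qquad
\tfrac12\le-\Lambda_\gamma'/\Lambda_\gamma\le2,\label{SLOPE}\\
\Lambda_\gamma(t)=d\,t^me^{-t}\big(1+O(t^{-1}+t/n)\big)\quad(t\le\sqrt n),\label{ASYM}\\
\Lambda_\nu(t)=\Lambda_\gamma(t)\big(1+O(t^2/d)\big)\quad(t\le\sqrt d).\label{SG}
\end{gather}

\section{Reduction to peaks}\label{PEAKS}

In this section and the next we work with $\gamma_n$, and $t=u^2$ is larger than a
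constant independent of $n$. A point $z$ is a \emph{peak} of $s$ if $|s|\le|s(z)|$ on
$B(z,1)$. Let $\Pk(t)$ be the number of peaks above $t$. Our aim is the following.

\begin{prop}\label{POISSON}
For some $c>0$, $\ |\log F_\gamma(t)+\E\Pk(t)|\le d\,e^{-(3/2+c)t}$.
\end{prop}

Fix $z$ and write $r=r(z,\cdot)$.

\begin{lem}\label{FAR}
For each $w\in M$, the probability that $|X|>u(1-|Q|)$ somewhere on
$B(w,1)\cap\{r\ge1\}$ is at most $e^{-(1/2+c)u^2}$.
\end{lem}

\begin{proof}
On $\{r\ge1\}$ we have $1-|Q|\ge c$ and $\E|X|^2/(1-|Q|)^2\le2-c$. For $r$ larger than
a constant, this holds because $|Q|\le Ce^{-cr}$ and $\E|X|^2\le b$. For the remaining
$r$ it follows from \eqref{LOCAL} and \eqref{ELEM}. Now apply the Borell--TIS
inequality to $X/(1-|Q|)$, whose expected supremum on the set in question is bounded,
by \eqref{MV}.
\end{proof}

The next lemma shows that a section conditioned to stay below $u$ is likely to stay
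below $u$ with a margin.

\begin{lem}\label{SHRINK}
Let $Z$ be standard Gaussian in $V=\hcal$ or $V=V_z$. Let $\psi=e^{-\kappa r}$, where
$\kappa>0$ is a sufficiently small constant. For $0<\eta\le\frac14$,
$$\PP\big(|Z|\le u(1-\eta\psi)\text{ on }M\big)\ge(1-C_\kappa\eta)\,\PP(\|Z\|_\infty\le u).$$
\end{lem}

\begin{proof}
Let $K_V$ be the kernel of the projection onto $V$, and let $T:V\to V$ be
multiplication by $\psi$ followed by this projection. Then $0\le T\le1$ and
$\operatorname{tr}T=\int\psi(w)K_V(w,w)\,d\mu\le C_\kappa$. For $s\in V$,
$$Ts(w)-\psi(w)s(w)=\int_MK_V(w,y)\big(\psi(y)-\psi(w)\big)s(y)\,d\mu(y).$$
We have $|\psi(y)-\psi(w)|\le\psi(w)(e^{\kappa r(w,y)}-1)$, and $K_V$ decays
exponentially. So the integral has modulus at most $\frac12\psi(w)\|s\|_\infty$ if
$\kappa$ is small. Hence $S=1-2\eta T$ maps $U=\{\|s\|_\infty\le u\}$ into
$\{|s|\le u(1-\eta\psi)\}$. Moreover $\|Ss\|\le\|s\|$, and the real Jacobian of $S$ is
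at least $1-4\eta\operatorname{tr}T$. A change of variables gives
$\PP(Z\in SU)\ge(1-4\eta\operatorname{tr}T)\PP(Z\in U)$.
\end{proof}

For $g\in V_z$ put $\Psi(g)=\Delta(uQ+g)$ if $z$ is a peak of $uQ+g$, and $\Psi(g)=0$
otherwise. At a peak the singular values of $H$ are at most $u$, so
$0\le\Psi\le u^{2m}$.

\begin{lem}\label{DECOUPLE}
For some $c>0$,
$$\E\big[\Psi(X)\,\one\{\|uQ+X\|_\infty\le u\}\big]
=F_\gamma(t)\big(\E\Psi(X)+O(e^{-(1/2+c)t})\big).$$
\end{lem}

\begin{proof}
\emph{Step 1: a coupling.} Put $\ell=u^3$, $\eta=e^{-u^2}$, $B=B(z,\ell)$ and
$F=F_\gamma(t)$. Let $Z,Z',Z''$ be independent Gaussian vectors in $\hcal$. The first
two have covariance operator $\Pi\one_B\Pi$, and the third has covariance
$\Pi\one_{M\setminus B}\Pi$. Set
$$X=\Pi'(Z+Z''),\qquad X_0=\Pi'Z,\qquad\tilde s=Z'+Z''.$$
Then $X$ is standard in $V_z$, the law of $\tilde s$ is $\gamma_n$, and $X_0$ is
independent of $\tilde s$.

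We have $\E|Z(w)|^2=\int_B|K(w,y)|^2d\mu(y)$, and similarly for $Z''$. Also
$s-\Pi's$ is the section of least norm with the $1$-jet of $s$. So by Theorem
\ref{BERG} c), for some $c_1>0$,
$$\E|X-\tilde s|^2+|Q|\le Ce^{-c_1r}\ \text{ on }\{r\ge2\ell-2\},\qquad
\E|X-X_0|^2\le Ce^{-c_1\ell}\ \text{ on }B(z,4).$$
Fix $\kappa\le c_1/10$ as in Lemma \ref{SHRINK}. On $\{r\ge2\ell\}$ we have
$\eta\psi\ge e^{-2\kappa r}\ge u|Q|$. Let $\ccal$ be the event that all of the
following hold:
\begin{enumerate}
\item[(i)] $|X|\le u$ and $|\tilde s|\le u$ on $\{r\le2\ell\}$;
\item[(ii)] $|X|\le u(1-|Q|)$ on $\{1\le r\le2\ell\}$;
\item[(iii)] $|X-\tilde s|\le\eta\psi$ on $\{r\ge2\ell\}$;
\item[(iv)] $|X-X_0|\le\eta$ on $B(z,2)$.
\end{enumerate}
This event is symmetric and convex in $(Z,Z',Z'')$. Conditions (i) and (ii) involve
$Cu^{6m}$ unit balls, to which we apply \eqref{TAIL} and Lemma \ref{FAR}. By
\eqref{TAIL}, condition (iii) fails with probability at most
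$C\sum_{j\ge\ell}j^{2m}\exp(-e^{\kappa j})$, and (iv) with probability at most
$C\exp(-e^{\kappa\ell})$. Thus, for some $0<c<\frac12$,
$$\PP(\ccal^c)\le\delta:=e^{-(1/2+c)u^2}.$$
Note that $\eta\le\delta$.

\emph{Step 2: the global constraint.} Consider the events
\begin{align*}
\kcal_1&=\{\|\tilde s\|_\infty\le u\},&\kcal_2&=\{\|X\|_\infty\le u\},\\
\kcal_3&=\{|uQ+X|\le u\text{ on }\{r\ge1\}\},&\kcal_4&=\{|X|\le u\text{ on }\{r\ge1\}\}.
\end{align*}
All but $\kcal_3$ are symmetric and convex, and $\PP(\kcal_1)=F$. On $\ccal$, the
bound $|\tilde s|\le u(1-\eta\psi)$ implies $\kcal_2$, and the bound
$|X|\le u(1-\eta\psi)$ implies both $\kcal_1$ and $\kcal_3$. Lemma \ref{SHRINK} and
\eqref{ROYEN} therefore give
$$\PP(\kcal_1\setminus\kcal_2)\le C\delta\,\PP(\kcal_1),\qquad
\PP(\kcal_2\setminus\kcal_1)+\PP(\kcal_2\setminus\kcal_3)\le C\delta\,\PP(\kcal_2).$$
In particular $\PP(\kcal_2)\le2F$. Since $\kcal_4\cap\ccal\subset\kcal_2$, Anderson's
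inequality and \eqref{ROYEN} give
$\PP(\kcal_3)\le\PP(\kcal_4)\le(1-\delta)^{-1}\PP(\kcal_2)$. Hence
$$\PP(\kcal_3\setminus\kcal_2)=\PP(\kcal_3)-\PP(\kcal_2)+\PP(\kcal_2\setminus\kcal_3)\le C\delta F.$$
Altogether $\PP(\kcal_1\triangle\kcal_3)\le C\delta F$. The left side in the lemma is
$\E[\Psi(X)\one_{\kcal_3}]$, so it equals
\begin{equation}\label{STEP2}
\E[\Psi(X)\one_{\kcal_1}]+O(u^{2m}\delta F).
\end{equation}

\emph{Step 3: the local constraint.} Let $\ncal$ be the Minkowski functional of the
closed convex set $\{g\in V_z:|Q+g|\le1\text{ on }B(z,1)\}$. Then $z$ is a peak of
$uQ+g$ exactly when $\ncal(g)\le u$. On $B(z,1)$ we have $1-|Q|\ge cr^2$ by
\eqref{LOCAL}, and $|g|\le Cr^2\sup_{B(z,2)}|g|$ by the Schwarz lemma. Thus
$\ncal(g)\le C\sup_{B(z,2)}|g|$. As $\ncal$ is sublinear, (iv) and Cauchy's estimates
show that on $\ccal$,
$$|\Psi(X)-\Psi(X_0)|\le\Xi:=Cu^{2m}\big(\eta+\one\{|\ncal(X_0)-u|\le C\eta\}\big).$$
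The function $v\mapsto\log\PP(\ncal(X_0)\le v)$ is concave and nondecreasing, and it
takes values in $[-\log2,0]$ for $v\ge u/2$. Its slope near $u$ is therefore bounded,
and $\E\Xi\le Cu^{2m}\eta$. Both $\Xi$ and $\Psi(X_0)$ are independent of $\kcal_1$.
Using \eqref{ROYEN} on $\kcal_1\setminus\ccal$, we obtain
$$\E[\Psi(X)\one_{\kcal_1}]=F\,\E\Psi(X_0)+O(u^{2m}\delta F),\qquad
\E\Psi(X)=\E\Psi(X_0)+O(u^{2m}\delta).$$
Together with \eqref{STEP2}, this proves the lemma with a smaller $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{POISSON}]
Apply \eqref{KR} to the global maximizer, which is almost surely unique. We find that
$F_\gamma$ is absolutely continuous, with
$$F_\gamma'(t)=\int_Mq(z,t)\,\E\big[\Psi(X)\,\one\{\|uQ+X\|_\infty\le u\}\big]\,dV.$$
Likewise $-\frac{\partial}{\partial t}\E\Pk(t)=\int_Mq(z,t)\,\E\Psi(X)\,dV$. Since
$\sigma\to1$, Lemma \ref{DECOUPLE} shows that the derivative of
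$\log F_\gamma+\E\Pk$ is $O(de^{-(3/2+c)t})$. This function tends to $0$ at infinity,
and we integrate from $t$ to $\infty$.
\end{proof}

\section{Upper bound and lower bound}\label{UPLOW}

Peaks have sign $+1$. Hence $\Lambda_\gamma(t)-\E\Pk(t)$ is the expected sum of the
signs of the critical points above $t$ which are not peaks. By Proposition
\ref{POISSON} and \eqref{SLOPE}, the estimate \eqref{LAWG} is a consequence of the
following.

\begin{prop}\label{DEFECT}
For each $\ep>0$, if $n$ and $t$ are large then
$$de^{-(3/2+\ep)t}\le\Lambda_\gamma(t)-\E\Pk(t)\le de^{-(3/2-\ep)t}.$$
\end{prop}

\subsection{Upper bound}
Put $f_0(\zeta)=1+\zeta_1^2/2$. Let $\eta_0>0$ be a small constant, to be fixed in
\S\ref{LOWER}. We say that $s$ has a \emph{ridge} at $z$ if, in some normal chart at
$z$ and for some $a\in\C\setminus\{0\}$, we have $|f/a-f_0|\le\eta_0$ on
$\{|\zeta|\le2\}$.

\begin{lem}\label{NOPEAK}
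For each $\ep>0$ and for large $n$ and $u$, the probability that $z$ is not a peak of
$uQ+X$ is at most $e^{-(1/2-\ep)u^2}$. The probability that $uQ+X$ has neither a peak
nor a ridge at $z$ is at most $e^{-(1/2+c)u^2}$, where $c=c(\eta_0)>0$.
\end{lem}

\begin{proof}
We start with a deterministic claim. Let $n\to\infty$ along a sequence, and let
$g_n,k_n\in V_{z_n}$ satisfy $\limsup\|g_n\|^2\le\frac12$ and
$\sup_{B(z_n,3)}|k_n|\to0$. Suppose that $z_n$ is not a peak of $Q+g_n+k_n$. We claim
that, along a subsequence, $\|g_n\|^2\to\frac12$ and $Q+g_n+k_n$ has a ridge at $z_n$.

Let $f_n$ represent $g_n+k_n$ in a normal chart. By Montel's theorem and Fatou's
lemma, a subsequence of $f_n$ converges locally uniformly in $\{|\zeta|<3\}$ to an
entire function $f$, with vanishing $1$-jet and with squared Fock norm at most
$\liminf\|g_n\|^2\le\frac12$. By \eqref{LOCAL} there are points with
$0<|\zeta_n|\le1+o(1)$ and
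$$|f_n(\zeta_n)|\ge(1-o(1))(e^{|\zeta_n|^2/2}-1).$$
The Cauchy--Schwarz inequality gives
$|f(\zeta)|^2\le\frac12(e^{|\zeta|^2}-1-|\zeta|^2)$, so \eqref{ELEM} forces
$\zeta_n\to0$. Hence the quadratic part of $f$ has modulus at least $\frac12$ at some
unit vector. After a rotation, the coefficient of $\zeta_1^2$ in $f$ is real and at
least $\frac12$. Since $\zeta_1^2/2$ has squared Fock norm $\frac12$, we get
$f=\zeta_1^2/2$. The claim follows.

The set $U=\{k\in V_z:\sup_{B(z,3)}|k|\le C\}$ has measure at least $\frac12$ for a
suitable $C$. By \eqref{ISO}, outside an event of probability $e^{-\theta u^2}$ we can
write $X/u=g+k$, with $\|g\|^2\le\theta$ and $\sup_{B(z,3)}|k|\le C/u$. For
$\theta=\frac12-\ep$, the claim shows that $z$ is then a peak, provided $n$ and $u$ are
large. It also shows that for $\theta=\frac12+c$, with $c$ small and $n,u\ge1/c$, there
is a peak or a ridge at $z$. Indeed, a sequence of counterexamples with $c\to0$ would
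contradict it.
\end{proof}

Insert the first bound in \eqref{KR} and use H\"older's inequality. As $\ep$ is
arbitrary, the expected number of critical points above $t$ which are not peaks is at
most $de^{-(3/2-\ep)t}$. This proves the upper bound in Proposition \ref{DEFECT}. In
the same way,
\begin{equation}\label{WILD}
\E\,\#\{\text{critical points above $t$ with neither a peak nor a ridge}\}\le de^{-(3/2+c)t}.
\end{equation}

\subsection{Lower bound}\label{LOWER}
We must rule out cancellation between the signs. Write $\zeta=(x,y)$, where
$x=\Re\zeta_1$ and $y\in\R^{2m-1}$ collects the other real coordinates. The function
$|f_0|^2e^{-|\zeta|^2}$ has its unique maximum at $0$. The solutions of
$\partial f_0=\bar\zeta f_0$ have $\zeta=0$ or $\zeta_1=\pm2i$. Moreover
$\log|f_0|^2-|\zeta|^2$ is even in $y$, and has negative definite Hessian in $y$ on a
box $|x|,|y|\le a_0$, for some $0<a_0<\frac1{10}$.

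By Cauchy's estimates we may therefore fix $\eta_0$ so that, for large $n$, the
following hold in the chart of any ridge:
\begin{enumerate}
\item[(i)] All critical points in $\{|\zeta|\le\frac32\}$ lie in
$\{|\zeta|\le a_0/2\}$, and one of them maximizes $|s|$ on $\{|\zeta|\le\frac32\}$. We
call this set of critical points a \emph{cluster}.
\item[(ii)] On the box, $\log|s|^2$ has negative definite Hessian in $y$, and
$G(x)=\max_{|y|\le a_0}\log|s(x,y)|^2$ is attained at an interior point. The function
$G$ is smooth, and $G'(-a_0)>0>G'(a_0)$.
\end{enumerate}
A cluster containing $w$ is exactly the set of critical points in $B(w,1)$, so two
clusters are equal or disjoint. Almost surely $|s|$ has a unique maximizer on each ball
of radius $\frac12$ centered in a fixed countable dense set. Then each cluster contains
exactly one peak, namely its highest point.

By (ii), the points of a cluster correspond to the critical points of $G$. The maxima
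have sign $+1$ and the minima have sign $-1$, and they alternate. So the sum of the
signs of the points above $t$ is the number of components of $\{G>\log t\}$. After
the peak is removed, the sum is still nonnegative. It is at least $1$ if there are two
or more components, in which case we call the cluster \emph{split}. By \eqref{WILD},
\begin{equation}\label{SPLIT}
\Lambda_\gamma(t)-\E\Pk(t)\ge\E\,\#\{\text{split clusters}\}-de^{-(3/2+c)t}.
\end{equation}

To produce split clusters, take a small $\theta>0$ and put
$$f_\theta=(1-\theta^3)\big(1+\tfrac12(1+\theta)\zeta_1^2\big).$$
We choose $\theta$ so that $|f_\theta-f_0|\le\eta_0/2$ on $\{|\zeta|\le2\}$, and so that
the squared Fock norm of $f_\theta$ is less than $\frac32+\frac\ep2$. On the box,
$\log|f_\theta|^2-|\zeta|^2$ is even and concave in $y$, so it is largest at $y=0$.
There it is negative at $x=0$, and equals $\theta^2+O(\theta^3)>0$ at
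$x=\pm\sqrt{2\theta}$. Hence there is $\eta_1>0$ such that, for large $n$, the bound
$|f/u-f_\theta|\le\eta_1$ on $\{|\zeta|\le2\}$ yields a split cluster.

Let $g$ be the section of least norm with the $2$-jet of $f_\theta$ at $z$. For large
$n$ and $u$, this bound holds on $ug+\{k\in\hcal:\sup_{B(z,3)}|k|\le C\}$. By
\eqref{ISO}, that set has measure at least $\frac12e^{-(3/2+\ep/2)t}$. Summing over
$cd$ points $z$ at mutual distance at least $10$, we get
$$\E\,\#\{\text{split clusters}\}\ge cd\,e^{-(3/2+\ep/2)t}.$$
We may assume that $\ep$ is smaller than the constant $c$ in \eqref{SPLIT}. This
completes the proofs of Proposition \ref{DEFECT} and of \eqref{LAWG}. \qed

\section{Sharp bounds in the spherical ensemble}\label{SHARP}

\subsection{Proof of \eqref{LAWS}}
Fix a small $\ep>0$ and write $\Lambda=\Lambda_\gamma(t)$. It suffices to obtain the
relative error $O(e^{-(1/2-2\ep)t})$. We divide the levels into three ranges. In the
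first two, $\Lambda$ is comparable to $d\,t^me^{-t}$ by \eqref{ASYM}.

\subsubsection{The range $t_0\le t\le(1+\ep)\log d$}
Put $\delta=e^{-(1/2-\ep)t}$. By \eqref{LAWG} and \eqref{SLOPE},
$$-\log F_\gamma(t(1\pm\delta))=\Lambda(1+O(t\delta)).$$
Here $d\ge e^{(1-\ep)t}$, so $d\delta^2\ge e^{\ep t}$ and $\Lambda\ge e^{-\ep t}$. Also
$d\delta^2\ge c\Lambda t^{-m}e^{2\ep t}$. For large $t_0$ it follows that
$$e^{-d\delta^2/4}\le\delta\min(1,\Lambda)\,e^{-2\Lambda}.$$
Thus \eqref{TRANSFER} gives $-\log F_\nu(t)=\Lambda(1+O(t\delta))$, and \eqref{SG}
allows us to replace $\Lambda$ by $\Lambda_\nu(t)$.

\subsubsection{The range $(1+\ep)\log d\le t\le2\ep^{-1}\log d$}
Now $\Lambda=o(1)$. Put $\mathcal E=\Lambda e^{-(1/2-\ep)t}$, and let $N^\pm(t)$ count
the critical points above $t$ of sign $\pm1$. The functions
$g_1=\E_{\nu_n}(N^+-1)_+$ and $g_2=\E_{\nu_n}N^-$ are nonincreasing. They are bounded by
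the expected total number of critical points, which is the same for $\nu_n$ and
$\gamma_n$, and is $O(d)$ by \eqref{KR}. Since $\|s\|^2_\infty>t$ exactly when
$N^+\ge1$,
$$\Lambda_\nu-1+F_\nu=g_1-g_2,\qquad\Lambda_\gamma-1+F_\gamma=\tilde g_1-\tilde g_2.$$
Points of sign $-1$ are not peaks. So \S\ref{UPLOW} and \eqref{LAWG} give
\begin{equation}\label{G12}
\tilde g_2(t)=O(\mathcal E),\qquad\tilde g_1(t)=\Lambda-1+e^{-\Lambda}+O(\mathcal E).
\end{equation}
Apply \eqref{TRANSFER} with $\delta=d^{-1/2}\log d$. The additive errors are smaller
than any power of $1/d$. Replacing $t$ by $t(1\pm\delta)$ changes
$\Lambda-1+e^{-\Lambda}$ by $O(\Lambda^2t\delta)$. This is $O(\mathcal E)$, because
$$\Lambda t\delta\le Ct^{m+2}d^{1/2}e^{-t}\le Ct^{m+2}e^{-t/2}.$$
So \eqref{G12} holds for $g_1,g_2$ as well. By \eqref{SG} and the same estimate, we may
replace $\Lambda$ by $\Lambda_\nu(t)$ in it. We obtain
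$F_\nu=e^{-\Lambda_\nu}+O(\mathcal E)$, as required.

\subsubsection{The range $t\ge2\ep^{-1}\log d$}
Let $N'(t)$ count the critical points above $t$ other than the global maximizer. Then
$|\Lambda_\nu-(1-F_\nu)|\le\E_{\nu_n}N'$. By Lemmas \ref{FAR} and \ref{NOPEAK}, the
probability that $z$ is not a global maximizer of $|uQ+X|$ is at most
$Cd\,e^{-(1/2-\ep/4)u^2}$. Put $\beta=\frac32-\ep$. By \eqref{KR} and H\"older's
inequality,
$$\E_{\gamma_n}\sideset{}{'}\sum e^{\beta|s(z)|^2}\le Cd^2,$$
where the sum is over the critical points other than the global maximizer. By
\S\ref{GAUSS}, the left side is at least $\E_{\nu_n}N'(t)\cdot\E e^{\beta t\varrho}$.
Since $\E e^{\beta t\varrho}=(1-\beta t/d)_+^{-d}$,
$$\E_{\nu_n}N'(t)\le Cd^2(1-\beta t/d)_+^d\le Cd^2e^{-(\beta-1)t}(1-t/d)_+^d.$$
As $\int b\,dV=1$, there is a point with $b(z)\ge1$. At this point,
$$1-F_\nu(t)\ge\nu_n\{|s(z)|^2>t\}=\Big(1-\frac t{d\,b(z)}\Big)_+^{d-1}\ge(1-t/d)_+^d.$$
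Since $d^2\le e^{\ep t}$, we conclude that
$\Lambda_\nu=(1-F_\nu)(1+O(e^{-(1/2-2\ep)t}))$. Finally, $\PP(\varrho\ge1)\ge c$, so
for all $t\geq t_0$,
\begin{equation}\label{UPTAIL}
1-F_\nu(t)\le C(1-F_\gamma(t))\le C\Lambda_\gamma(t).
\end{equation}
In the present range this is $O(e^{-t/2})$, and therefore
$-\log F_\nu=(1-F_\nu)(1+O(e^{-t/2}))$. This proves \eqref{LAWS}. \qed

\subsection{Median and mean}
We now prove Theorem \ref{MAIN}. On $[a_n^2,16a_n^2]$ we have
$(\log\lambda_n)'=-1+o(1)$. So $t_n$ exists, is unique, and equals
$m\log n+O(\log\log n)$. By \eqref{LEXP} and \eqref{SG}, on this interval both
$\Lambda_\gamma$ and $\Lambda_\nu$ equal $\lambda_n(1+O(n^{-m}\log^2n))$. For
$|t-t_n|\le1$, \eqref{LAWS} gives
$-\log F_\nu(t)=\lambda_n(t)(1+O(n^{-m/2+\ep}))$. The formula for the median follows.

Let $E_n=a_n+\int_{a_n}^{4a_n}(1-e^{-\lambda_n(u^2)})du$. We have
$\E_{\gamma_n}\lcal=\int_0^\infty(1-F_\gamma(u^2))du$. Also
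$\E_{\gamma_n}\lcal=\E\sqrt\varrho\cdot\E_{\nu_n}\lcal$, with
$\E\sqrt\varrho=1+O(1/d)$. By \eqref{LAWG} and \eqref{SLOPE}, the integrals of
$F_\gamma(u^2)$ over $u\le a_n$ and of $1-F_\gamma(u^2)$ over $u\ge4a_n$ are
$O(n^{-m})$. Hence
\begin{equation}\label{MEAN}
E_n-\E_{\nu_n}\lcal=\int_{a_n}^{4a_n}\big(F_\gamma(u^2)-e^{-\Lambda_\gamma(u^2)}\big)du+O(n^{-m}\log^3n).
\end{equation}
By \eqref{LAWG}, with $\Lambda=\Lambda_\gamma(u^2)$, the integrand lies between
$$e^{-(1/2+\ep)u^2}\Lambda e^{-\Lambda}\qquad\text{and}\qquad
e^{-(1/2-\ep)u^2}\Lambda e^{-\Lambda/2}.$$
The upper bound is smaller than any power of $1/n$ when $u^2\le(1-\ep)m\log n$, and is
$O(n^{-m/2+2m\ep})$ otherwise. The lower bound is positive, and is at least
$n^{-m/2-2m\ep}$ when $|u^2-t_n|\le1$. So \eqref{MEAN} equals $n^{-m/2+o(1)}$, and
Theorem \ref{MAIN} is proved.

If \eqref{LAWS} held with a number larger than $\frac12$, the same integration applied
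to $F_\nu$ would give $E_n-\E_{\nu_n}\lcal=O(n^{-m/2-c})$. This contradiction completes
the proof of Theorem \ref{LAW}. \qed

\begin{proof}[Proof of Corollary \ref{GUMBEL}]
Put $T=\log d+m\log\log d$ and $\xi=(\lcal)^2-T$. The first assertion, and the
convergence of $\xi$ in law, follow from \eqref{LAWS}, \eqref{ASYM} and \eqref{SG}. By
\eqref{SLOPE} and \eqref{UPTAIL}, $\nu_n(\xi>x)\le Ce^{-x/2}$ for $x\ge0$. By
\eqref{LAWS} and \eqref{SLOPE}, $\nu_n(\xi\le-x)\le\exp(-ce^{x/2})$ for
$0\le x\le T-t_0$, and always $\xi\ge-T$. So all moments converge. The variable
$2\sqrt T(\lcal-\sqrt T)$ has the same limit as $\xi$ and is bounded by $2|\xi|$ in
modulus. Its variance therefore tends to $\pi^2/6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CALABI}]
By \eqref{PJ}, on $[a_n^2,16a_n^2]$ the ratio of the functions $\lambda_n$ for $h$ and
for $h'$ is
$$1+\frac{t^2}{8n^2}\big(\Cal(h)-\Cal(h')+o(1)\big).$$
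We have $(\log\lambda_n)'=-1+o(1)$, and the measure $\lambda_ne^{-\lambda_n}dt$ has mass
$1+o(1)$, concentrated at $t=(1+o(1))m\log n$. Since $du=dt/(2\sqrt t)$, both
$\sqrt{t_n}$ and $E_n$ change by the stated amount. For $m\ge5$ the remainders in
Theorem \ref{MAIN} are $o(n^{-2})$.
\end{proof}

\section{Bounded levels}\label{BOUNDED}

In this section $u>0$ is fixed, and constants may depend on it. Put
$\Phi_1(x)=(x-u)_+$ and $\Phi_2(x)=\min(x,u)^2$. We compare a hard constraint with a
soft one:
\begin{align*}
\acal(u,a)&=\{s:\|s\|_\infty\le u,\ \|s\|^2\ge ad\},\\
\bcal(u,a,\delta)&=\Big\{s:\int\Phi_1(|s|)\,d\mu\le\delta d,\ \int\Phi_2(|s|)\,d\mu\ge(a-\delta)d\Big\}.
\end{align*}

\subsection{From the soft constraint to the hard one}

\begin{lem}\label{REPAIR}
For each $\eta>0$ there is $\delta>0$ such that, for large $n$ and all $a$,
$$\gamma_n(\acal(u+\eta,a-\eta))\ge e^{-\eta d}\,\gamma_n(\bcal(u,a,\delta)).$$
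\end{lem}

\begin{proof}
Fix a small $\theta>0$ and let $s\in\bcal=\bcal(u,a,\delta)$. By Theorem \ref{BERG} c),
$\Pi$ is uniformly bounded on $L^1(\mu)$ and on $L^\infty$. So
$s_1=\Pi\big(s\min(1,u/|s|)\big)$ satisfies
$$\|s_1\|_\infty\le C,\qquad\|s_1-s\|_1\le C\delta d,\qquad\int\Phi_1(|s_1|)\,d\mu\le C\delta d.$$
By \eqref{MV}, every point of $E=\{|s_1|\ge u+\theta\}$ is the center of a ball of
radius $c\theta$ on which $|s_1|\ge u+\theta/2$. Hence $E$ is covered by
$C_\theta\delta d$ unit balls. Let $\psi=\min(1,\kappa\,r(\cdot,E))$ and
$s_2=\Pi(\psi s_1)$. As in Lemma \ref{SHRINK}, $|s_2-\psi s_1|\le C\kappa\le\theta$ for
a suitable $\kappa=\kappa(\theta)$. Also $\mu\{\psi\ne1\}\le C_\theta\delta d$. Thus
$$\|s_2\|_\infty\le u+2\theta,\qquad\|s_2\|\le\|s\|,\qquad\|s-s_2\|_1\le C_\theta\delta d.$$
For small $\delta$ we also get $\|s_2\|^2\ge\int\Phi_2(|s_2|)\,d\mu\ge(a-\theta)d$.

Next we show that, for small $\delta$, the set
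$\{g\in\hcal:\|g\|_1\le C_\theta\delta d\}$ is covered by at most $e^{\theta d}$ sup
norm balls of radius $\theta$. By \eqref{MV}, a maximal $c$-separated set $\{w_i\}$,
with $c$ small, satisfies $\|g\|_\infty\le2\max|g(w_i)|$ and
$\sum|g(w_i)|\le C\|g\|_1$. It has at most $Cd$ points. In unit frames, round the real
and imaginary parts of the $g(w_i)$ towards zero, to multiples of $\theta/10$. Two
sections with the same rounding are within $\theta$ of each other. The roundings
correspond to integer vectors of length at most $Cd$ and of $\ell^1$ norm at most
$C_\theta\delta d$. For small $\delta$ there are at most $e^{\theta d}$ of these.

So for each $s\in\bcal$, one of the centers $g$ has $\|s-g-s_2\|_\infty\le\theta$. For
this $g$,
$$s-g\in\acal(u+3\theta,a-C\theta),\qquad\|s-g\|^2\le\|s\|^2+C\theta d.$$
Some center satisfies these two conditions on a subset of $\bcal$ of measure at least
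$e^{-\theta d}\gamma_n(\bcal)$. The translate of this subset by $-g$ has measure at
least $e^{-C\theta d}\gamma_n(\bcal)$. It remains to take $\theta$ small.
\end{proof}

\subsection{Independent blocks}

\begin{lem}\label{BLOCKS}
Let $A,\delta>0$, and let two triples $(M,L,h)$ of dimension $m$ be given. There are a
number $v>0$, a cube $\mathsf C\subset\C^m$ and a random continuous function $Y\ge0$ on
$\mathsf C$ with the following property. For either triple and for large $n$, a section
$s$ of law $\gamma_n$ can be coupled with $N=\lfloor d/v\rfloor$ independent copies
$Y_i$ of $Y$ so that, with probability at least $1-e^{-Ad}$,
$$\Big|\int_M\Phi(|s|)\,d\mu-\sum_{i=1}^N\pi^{-m}\int_{\mathsf C}\Phi(Y_i)\,d\zeta\Big|\le\delta d$$
for every $1$-Lipschitz function $\Phi$ with $\Phi(0)=0$.
\end{lem}

\begin{proof}
Let $\ell$ be large. Let $\mathsf C\subset\mathsf C^+$ be the centered cubes of sides
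$\ell^2-2\ell$ and $\ell^2$, and put $v=\pi^{-m}(\ell^2+1)^{2m}$. For large $n$ there
are $N$ normal charts in which the images $G_i^+$ of $\mathsf C^+$ are disjoint. To see
this, cut $M$, up to a set of small volume, into finitely many coordinate cubes in
which the metric is nearly Euclidean, and center the charts on lattices of spacing
$(\ell^2+\frac12)/\sqrt n$. Let $G_i$ be the image of $\mathsf C$ and
$G=\bigcup G_i$. Then $\mu(M\setminus G)\le Cd/\ell$.

Write $s=\Pi W$, where $W$ is complex white noise over $L^2(M,L^n;\mu)$. The $i$th chart
identifies the $L^2$ sections over $G_i^+$ unitarily with
$L^2(\mathsf C^+,\pi^{-m}d\zeta)$, by
$fe^{\otimes n}\mapsto fe^{-\varphi_n/2}J^{1/2}$, where the Jacobian $J$ tends to $1$
uniformly. This turns $W$ into independent white noises $W_i$ on $\mathsf C^+$. For
$\zeta\in\mathsf C$ put
$$Z_i(\zeta)=\int_{\mathsf C^+}e^{\zeta\cdot\bar\xi-|\zeta|^2/2-|\xi|^2/2}\,W_i(d\xi),
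\qquad Y_i=|Z_i|.$$
Transport the $Z_i$ back to a section $Z$ over $G$, and write $\one_Gs-Z=TW$. By
Theorem \ref{BERG} b), the kernel of $T$ tends to $0$ uniformly on the sets
$G_i\times G_i^+$. Elsewhere it is bounded by $Ce^{-cr}\one\{r\ge\ell/2\}$, by c). So
for large $n$, the Schur test gives $\|T\|\le Ce^{-c\ell}$, and the Hilbert--Schmidt
norm of $T$ is at most $Ce^{-c\ell}\sqrt d$.

For large $\ell$, the Borell--TIS inequality now shows that with probability at least
$1-e^{-Ad}$ we have both $\|TW\|\le\frac\delta3\sqrt d$ and $\|s\|\le C_A\sqrt d$. On
this event $\|s-Z\|_1\le(\frac\delta3+C_A\ell^{-1/2})d$, by the Cauchy--Schwarz
inequality, and the Jacobians contribute $o(d)$. The lemma follows on taking $\ell$
large enough for both triples.
\end{proof}

\subsection{Proof of Theorem \ref{LDP}}
Let $\overline p_M(u,a)$ and $\underline p_M(u,a)$ be the upper and lower limits of
$d^{-1}\log\gamma_n(\acal(u,a))$ for the triple $M=(M,L,h)$. We claim that, for any two
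triples $M,M'$ of dimension $m$,
\begin{equation}\label{COMPARE}
\underline p_{M'}(u+\eta,\bar a-\eta)\ge\tfrac12\big(\overline p_M(u,a_1)+\overline p_M(u,a_2)\big)-\eta,
\qquad\bar a=\tfrac12(a_1+a_2),\quad\eta>0.
\end{equation}
We may assume that $\beta_k=\overline p_M(u,a_k)$ is finite for $k=1,2$. Let
$\bar\beta$ be their average and let $0<\delta<\frac13$. Apply Lemma \ref{BLOCKS} with
$A=1+\max|\beta_k|$, and with an error so small that the integrals of $\Phi_1$ and
$\Phi_2$ are approximated to within $\delta d/2$. Let $\scal_N(a,\delta)$ be the event
$$\sum_{i\le N}\pi^{-m}\int_{\mathsf C}\Phi_1(Y_i)\le\delta Nv,\qquad
\sum_{i\le N}\pi^{-m}\int_{\mathsf C}\Phi_2(Y_i)\ge(a-\delta)Nv.$$
On $M$ we have $\gamma_n(\acal(u,a_k))\le\PP(\scal_N(a_k,\delta))+e^{-Ad}$ for large
$n$. So there are integers $N_1,N_2$ with
$\PP(\scal_{N_k}(a_k,\delta))\ge e^{(\beta_k-\delta)N_kv}$.

Given a large $N$, arrange half of the blocks in groups of $N_1$ and half in groups of
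$N_2$. A bounded number of blocks are left over, and with probability at least
$\frac12$ their contribution is bounded. By independence,
$\PP(\scal_N(\bar a,2\delta))\ge e^{(\bar\beta-2\delta)Nv}$ for all large $N$. On $M'$
it follows that $\gamma_n(\bcal(u,\bar a,3\delta))\ge e^{(\bar\beta-3\delta)d}$ for all
large $n$. Lemma \ref{REPAIR} gives \eqref{COMPARE} on letting $\delta\to0$.

We now return to the sphere. For $1<a<a'$, the decomposition of \S\ref{GAUSS} gives
$$F_\nu(u^2/a')\,\PP(a\le\varrho\le a')\le\gamma_n(\acal(u,a))\le F_\nu(u^2/a)\,\PP(\varrho\ge a).$$
Both probabilities involving $\varrho$ equal $\exp(-d(a-1-\log a+o(1)))$. Let
$\overline f_M(t)$ and $\underline f_M(t)$ be the upper and lower limits of
$d^{-1}\log F_\nu(t)$. They are nondecreasing in $t$. Given $x_1,x_2>0$ with average
$\bar x$, choose $u$ with $u^2x_k>1$. In \eqref{COMPARE}, let $a_k$ increase to
$u^2x_k$ and let $\eta\to0$. The terms linear in $a$ cancel, and we obtain
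\begin{equation}\label{CONCAVE}
\underline f_{M'}(1/x)+\log\bar x\ge\frac12\sum_{k=1}^2\big(\overline f_M(1/x_k)+\log x_k\big)
\qquad(0<x<\bar x).
\end{equation}

Taking $x_1=x_2$ shows that $\underline f_{M'}(t')\ge\overline f_M(t)$ whenever $t'>t$.
Hence the right limits $\underline f_M(t+)$ and $\overline f_M(t+)$ coincide and do not
depend on the triple. Call their common value $-I_m(t)$, and put
$\tau_m=\inf\{t:I_m(t)<\infty\}$. Then $\tau_m\ge1$, because $\lcal\ge1$ on the sphere.

By Lemma \ref{EXP}, $\Lambda_\nu(t)/d\to m!\,p_m(t)e^{-t}$. So Theorem \ref{LAW} gives
the stated asymptotics of $I_m$. In particular $\tau_m<\infty$, and $I_m>0$ by
monotonicity. Passing to left limits in $x_1,x_2$ in \eqref{CONCAVE}, we see that
$\log x-I_m(1/x)$ is midpoint concave. It is locally bounded on $(0,1/\tau_m)$, hence
continuous there. By monotonicity, $\underline f_M=\overline f_M=-I_m$ on
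$(\tau_m,\infty)$.

It follows that $\limsup\min(\lcal)^2\le\tau_m$. Conversely, suppose that along a
subsequence there are $s_n\in SH^0(M,L^n)$ with $\|s_n\|^2_\infty\le t$. By
\eqref{LAWG}, there is $u_0$ such that $U=\{\|g\|_\infty\le u_0\}$ has
$\gamma_n(U)\ge e^{-Cd}$. For $k>u_0$, the Cameron--Martin formula gives
$\gamma_n(ks_n+U)\ge e^{-k^2d}\gamma_n(U)$. The radial projection of each element of
$ks_n+U$ to $SH^0(M,L^n)$ has sup norm at most $(k\sqrt t+u_0)/(k-u_0)$. The square of
this number is therefore at least $\tau_m$. Letting $k\to\infty$ gives $t\ge\tau_m$,
which completes the proof. \qed

\end{document}
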